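\documentclass[parskip=half]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\mf}{\mathfrak}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\wt}{\widetilde}
\newcommand{\ii}{\sqrt{-1}\,}
\newcommand{\ip}{\langle\cdot,\cdot\rangle}

\title{A Short Proof of the Classification of Homogeneous 3-Sasakian Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
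\maketitle

\begin{abstract}
\begin{center}\textbf{Abstract}\end{center}
Simply connected homogeneous 3-Sasakian manifolds correspond bijectively to simple complex Lie algebras. We give a short proof of this theorem in the explicit form due to \textsc{Goertsches}, \textsc{Roschig} and \textsc{Stecker} \cite{GRS}, which includes the structure tensors and the uniqueness of the transitive group. The main step is a few lines of linear algebra with the quaternion relations. It determines the metric and the endomorphism fields before any roots are introduced. Simplicity of the group and maximality of the root follow from it, and no Lie algebra requires separate treatment.
\end{abstract}

\tableofcontents

\section{Introduction}

A Riemannian manifold is 3-Sasakian when its metric cone is hyperkähler. The homogeneous examples were listed by \textsc{Boyer}, \textsc{Galicki} and \textsc{Mann} \cite{BGM}, who relied on the classification of homogeneous positive quaternionic Kähler manifolds. A direct approach, with a sharper conclusion, was found by \textsc{Goertsches}, \textsc{Roschig} and \textsc{Stecker}. The purpose of this article is to give a simpler proof of their main result.

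\begin{theorem}[{\cite[Theorem 1.1]{GRS}}]\label{main}
The following construction induces a bijection from isomorphism classes of simple complex Lie algebras to isomorphism classes of simply connected homogeneous 3-Sasakian manifolds.

Let $\mf u$ be a simple complex Lie algebra, $\mf g$ a compact real form with Killing form $B$, and $\alpha$ a maximal root with respect to a maximal Abelian subalgebra of $\mf g$. Let $\mf s_\alpha\cong\mf{sl}(2,\C)$ be the subalgebra belonging to $\alpha$, and put
\[
\mf v=\ker\alpha\oplus\bigoplus_{\beta\perp\alpha}\mf u_\beta\,,\qquad
\mf h=\mf v\cap\mf g\,,\qquad \mf k=\mf s_\alpha\cap\mf g\,,\qquad
\mf g_1=(\mf h\oplus\mf k)^{\perp_B},
\]
where $\beta$ runs over roots. Let $G$ be the simply connected group of $\mf g$ and $H$ the connected subgroup of $\mf h$. Write $\dim G/H=4n+3$, identify $T_{eH}(G/H)$ with $\mf m=\mf k\oplus\mf g_1$, and pick a basis of $\mf k$ with $[X_i,X_j]=2\varepsilon_{ijk}X_k$. Then the tensors
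\begin{equation}\label{tensors}
\begin{gathered}
g|_{\mf k\times\mf k}=-\frac{B}{4(n+2)}\,,\qquad
g|_{\mf g_1\times\mf g_1}=-\frac{B}{8(n+2)}\,,\qquad
g|_{\mf k\times\mf g_1}=0\,,\\
\xi_i=X_i\,,\qquad \eta_i=g(\xi_i,\cdot)\,,\qquad
\varphi_i|_{\mf k}=\tfrac12\,\ad_{X_i}\,,\qquad \varphi_i|_{\mf g_1}=\ad_{X_i}
\end{gathered}
\end{equation}
extend to a $G$-invariant 3-Sasakian structure on $M(\mf u):=G/H$.

In the other direction, suppose that a connected Lie group $\wt G$ acts effectively and transitively by automorphisms on a simply connected 3-Sasakian manifold $M$. Then $\wt G$ is the identity component $\Aut_0(M)$ of the automorphism group, its complexified Lie algebra $\mf u$ is simple, and $M\cong M(\mf u)$.
\end{theorem}

The explicit list of these spaces, their non-simply connected quotients and the homogeneous positive quaternionic Kähler manifolds are derived from this theorem in \cite[Sections 9--11]{GRS}. We do not repeat those deductions.

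Our proof rests on one observation. On a homogeneous 3-Sasakian manifold, the Reeb fields give elements $X_1,X_2,X_3$ of the Lie algebra of the transitive group. On the horizontal space they satisfy
\[ \ad_{X_i}=S\varphi_i\,, \]
where $S$ compares the metric with an $\Ad$-invariant inner product and does not depend on $i$. The $\ad_{X_i}$ obey the commutator relations of $\mf{sp}(1)$, while the $\varphi_i$ multiply like quaternions. These two facts force $S=\id$ (Lemma~\ref{key}).

Section~\ref{basics} contains the geometric background. In Section~\ref{history} we discuss earlier work and compare it with our argument, and Section~\ref{roots} supplies what we need about roots. We construct $M(\mf u)$ in Section~\ref{construction} and prove the converse in Section~\ref{converse}. Section~\ref{group} identifies the transitive group and finishes the proof.

\section{Basics of 3-Sasakian Geometry}\label{basics}

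Our general references are \cite{BG} for Sasakian geometry and \cite{Knap} for Lie theory. Manifolds are connected, and from now on $(i,j,k)$ denotes any cyclic permutation of $(1,2,3)$. Three endomorphisms $I_1,I_2,I_3$ satisfy the \emph{quaternion relations} if $I_i^2=-\id$ and $I_iI_j=I_k=-I_jI_i$.

\begin{definition}
A \emph{3-Sasakian structure} on a Riemannian manifold $(M^{4n+3},g)$ consists of orthonormal Killing fields $\xi_1,\xi_2,\xi_3$, together with $\eta_i=g(\xi_i,\cdot)$ and $\varphi_i=-\nabla\xi_i$, such that
\[ [\xi_i,\xi_j]=2\xi_k\,,\qquad R(Y,\xi_i)Z=\eta_i(Z)Y-g(Y,Z)\xi_i\,. \]
An \emph{isomorphism} is an isometry which respects each of the \emph{Reeb fields} $\xi_i$. The structure is \emph{homogeneous} if its automorphism group $\Aut(M)$ is transitive.
\end{definition}

A 3-Sasakian metric has Ricci tensor $(4n+2)g$ \cite[Corollary 13.2.3]{BG}. In the homogeneous case, $M$ is therefore compact by Myers' theorem, and $\Aut(M)$ is a compact Lie group whose identity component is transitive.

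Let $\mathcal H=\bigcap_i\ker\eta_i$ be the horizontal distribution. Every 3-Sasakian structure has the following standard properties \cite[Chapter 13]{BG}:
\begin{itemize}
\item[(S1)] $\varphi_i\xi_i=0$ and $\varphi_i\xi_j=\xi_k=-\varphi_j\xi_i$.
\item[(S2)] The $\varphi_i$ preserve $\mathcal H$ and satisfy the quaternion relations there.
\item[(S3)] $d\eta_i(Y,Z)=2g(Y,\varphi_iZ)$.
\end{itemize}
By a theorem of \textsc{Kashiwada} \cite{Kash}, these properties are also sufficient. We include the known proof, which applies an argument of \textsc{Hitchin} \cite[Lemma 6.8]{Hit} to the cone.

\begin{proposition}\label{criterion}
Let $\xi_1,\xi_2,\xi_3$ be orthonormal vector fields on $(M,g)$ with duals $\eta_i$, and let $\varphi_i$ be endomorphism fields satisfying \textup{(S1)--(S3)}. Then $(g,\xi_i,\eta_i,\varphi_i)$ is a 3-Sasakian structure.
\end{proposition}

\begin{proof}
Equip $\R_{>0}\times M$ with $\bar g=dr^2+r^2g$, put $E=r\partial_r$, and let $Y,Z$ denote vector fields on $M$. Define
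\[ J_iY=\varphi_iY+\eta_i(Y)E\,,\qquad J_iE=-\xi_i\,. \]
The $J_i$ satisfy the quaternion relations by (S1) and (S2), and (S3) gives $\omega_i:=\bar g(\cdot,J_i\,\cdot)=\frac12d(r^2\eta_i)$. The kernel of the closed complex 2-form
\[ \omega_j+\ii\omega_k=\bar g\big(\cdot,J_j(\id-\ii J_i)\,\cdot\big) \]
is the $(0,1)$-bundle of $J_i$. The kernel of a closed form is involutive, so the Nijenhuis tensor of $J_i$ vanishes. Since $d\omega_i=0$, the pair $(\bar g,J_i)$ is Kähler, and so $\bar\nabla J_i=0$.

The connection of the cone satisfies $\bar\nabla_YE=Y$ and $\bar\nabla_YZ=\nabla_YZ-g(Y,Z)E$. Hence the $TM$-components of $(\bar\nabla_YJ_i)E=0$ and $(\bar\nabla_YJ_i)Z=0$ read
\[ \varphi_i=-\nabla\xi_i\,,\qquad (\nabla_Y\varphi_i)Z=g(Y,Z)\xi_i-\eta_i(Z)Y\,. \]
As $\varphi_i$ is skew by (S3), $\xi_i$ is a Killing field. The identity $R(Y,\xi_i)Z=\nabla^2_{Y,Z}\xi_i$ for Killing fields now gives the curvature condition. Finally, $[\xi_i,\xi_j]=\varphi_i\xi_j-\varphi_j\xi_i=2\xi_k$.
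\end{proof}

We also need one formula for homogeneous spaces. Let $G$ act transitively on $M$, let $\pi\colon G\to M$ be the orbit map of a point $p$, and let $\mf h$ be the isotropy algebra. Suppose that $\mf g$ carries an $\Ad$-invariant inner product $\ip$. We identify $\mf m=\mf h^\perp$ with $T_pM$ via $d\pi$. If $\eta$ is an invariant one-form on $M$, then $\pi^*\eta$ is left-invariant and vanishes on $\mf h$, so $\pi^*\eta=\langle A,\cdot\rangle$ for some $A\in\mf m$. The Maurer--Cartan equation gives
\begin{equation}\label{MC}
d\eta(Y,Z)=-\langle A,[Y,Z]\rangle=\langle Y,[A,Z]\rangle\qquad\text{for }Y,Z\in\mf m\,.
\end{equation}

\section{Earlier Work on the Classification}\label{history}

The maximal root entered the subject through \textsc{Boothby}'s classification of compact simply connected homogeneous complex contact manifolds \cite{Boot}. \textsc{Wolf} \cite{Wolf} used it to attach a quaternionic symmetric space to every compact simple Lie algebra, and \textsc{Alekseevskii} \cite{Alek} showed that there are no other homogeneous positive quaternionic Kähler manifolds. \textsc{Boyer}, \textsc{Galicki} and \textsc{Mann} \cite{BGM} obtained their list by fibering a homogeneous 3-Sasakian manifold over one of these spaces. \textsc{Bielawski} \cite{Biel} then expressed the metric through the Killing form, using Nahm's equations.

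The cones over these manifolds belong to the hyperkähler manifolds of cohomogeneity one studied by \textsc{Dancer} and \textsc{Swann} \cite{DS}. \textsc{Kobak} and \textsc{Swann} \cite{KS} constructed the hyperkähler metric of the minimal nilpotent orbit by means of Hitchin's lemma. The last proposition of their paper is a precursor of our main step. It uses $J^2=-\id$ to exclude higher $\mf{sl}(2,\C)$-modules and so to recognize a maximal root. There, however, the space is assumed to be a nilpotent orbit of a simple Lie algebra whose Kähler potential depends only on the norm. In our situation the form of the metric is what has to be proved.

\textsc{Draper}, \textsc{Ortega} and \textsc{Palomo} \cite[Theorem 4.2]{DOP} proved that the tensors \eqref{tensors} are 3-Sasakian whenever $(\mf g,\mf h)$ is what they call a 3-Sasakian datum. Definition~\ref{triple} below is a variant of that notion.

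The most direct proof of Theorem~\ref{main} known to us is the original one in \cite{GRS}; see also \cite{Ros}. It quotes \cite{DOP} for existence. For the converse, it shows that $\mf g$ is semisimple, produces a root from the contact forms by the method of \textsc{Boothby} and \textsc{Wang} \cite{BW}, and deduces that $\mf g$ is simple. The root is then seen to be maximal unless it is a short root of $\mf g_2$, and a further section rules out that case. After this, the tensors are identified one root space at a time. Uniqueness of the group comes from a computation with the Nomizu operator.

We retain three ingredients of \cite{GRS}: the vectors $X_i$ with their relation to the contact forms, the fact that an ideal commuting with them must vanish, and the fact that $\mf m$ generates $\mf g$. What we add is Lemma~\ref{key}, which identifies the tensors at the outset. It makes the semisimplicity argument, the $\mf g_2$ case and the comparison on root spaces unnecessary. Its conclusion also shows that all transitive groups share the same $X_i$, which replaces the Nomizu computation. None of the classification or existence results mentioned in this section is used below.

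\section{Preliminaries on Maximal Roots}\label{roots}

Let $\mf g$ be a real Lie algebra with an invariant inner product. A \emph{standard triple} consists of non-zero vectors $X_1,X_2,X_3\in\mf g$ with $[X_i,X_j]=2X_k$. It spans a subalgebra $\mf k\cong\mf{sp}(1)=\mathrm{Im}\,\mathbb H$, in which the standard triples are the oriented orthonormal bases. In particular, the $X_i$ are orthogonal and of equal length in $\mf g$, and all standard triples in $\mf k$ are conjugate.

\begin{definition}\label{triple}
Given a standard triple, let $\mf h$ be the centralizer of $\mf k$ in $\mf g$ and put $\mf g_1=(\mf h\oplus\mf k)^\perp$. The triple is \emph{quaternionic} if the maps $\ad_{X_i}|_{\mf g_1}$ satisfy the quaternion relations. We allow $\mf g_1=0$.
\end{definition}

For a quaternionic triple, $\dim\mf g_1=4n$ for some $n\geq0$, and
\begin{equation}\label{spectrum}
\ad_{X_i}^2=\begin{cases}
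0&\text{on }\mf h\oplus\R X_i\,,\\
-\id&\text{on }\mf g_1\,,\\
-4\,\id&\text{on }\R X_j\oplus\R X_k\,,
\end{cases}
\qquad\text{so that}\qquad B(X_i,X_i)=-4(n+2)\,.
\end{equation}

Now let $\mf g$ be compact and simple. Recall that $\mf g\mapsto\mf u=\mf g^\C$ is a bijection between the isomorphism classes of compact simple and of complex simple Lie algebras. A maximal Abelian subalgebra $\mf t\subset\mf g$ determines root spaces $\mf u_\alpha$, coroots $H_\alpha\in\mf t^\C$ and subalgebras $\mf s_\alpha=\mf u_\alpha\oplus\C H_\alpha\oplus\mf u_{-\alpha}$ with real forms $\mf s_\alpha\cap\mf g\cong\mf{sp}(1)$. A root is \emph{maximal} if it is the highest root for some choice of positive roots. The next two statements are classical; compare \cite[Theorem 4.2]{Wolf} and \cite[Section 3]{KS}.

\begin{lemma}\label{maximal}
A root $\alpha$ is maximal if and only if $|\beta(H_\alpha)|\leq1$ for all roots $\beta\neq\pm\alpha$.
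\end{lemma}

\begin{proof}
If the inequality fails, then $\beta(H_\alpha)\leq-2$ for some root $\beta\neq\pm\alpha$. The $\alpha$-string through $\beta$ then contains $\gamma=\beta+\alpha$ and $\gamma+\alpha$. Thus $\alpha+\gamma$ and $\alpha-\gamma=-\beta$ are both roots, and for any choice of positive roots one of them is higher than $\alpha$.

If the inequality holds, choose a Weyl chamber whose closure contains $H_\alpha$. Any root $\beta\geq\alpha$ then has $\beta(H_\alpha)\geq2$, so $\beta=\alpha$.
\end{proof}

\begin{proposition}\label{dictionary}
A standard triple in a compact simple Lie algebra is quaternionic if and only if $\mf k^\C=\mf s_\alpha$ for a maximal root $\alpha$ with respect to some $\mf t$. In this case, $\mf h^\C$ is the space $\mf v$ of Theorem~\ref{main}. Any two quaternionic triples are conjugate.
\end{proposition}

\begin{proof}
Let $\mf k^\C=\mf s_\alpha$ with $\alpha$ maximal. By Lemma~\ref{maximal}, the weights of the $\mf s_\alpha$-module $\mf s_\alpha^{\perp_B}$ lie in $\{0,\pm1\}$, and its zero weight space is $\mf v$. It is therefore the sum of the trivial module $\mf v$ and copies of $\C^2$. Hence $\mf h^\C=\mf v$, and $\mf g_1^\C$ is a sum of copies of $\C^2\cong\mathbb H$. On each copy the $X_i$ act as the three imaginary units, so the triple is quaternionic.

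Conversely, take a quaternionic triple, choose $\mf t\ni X_1$ and put $T=-\ii X_1$. By \eqref{spectrum}, the eigenvalues of $\ad_T$ lie in $\{0,\pm1,\pm2\}$, and the eigenspaces for $\pm2$ are the lines spanned by $X_2\mp\ii X_3$. These lines are invariant under $\mf t$ and complex conjugate to each other, so they are root spaces $\mf u_{\pm\alpha}$. Their bracket is $\C T$, whence $\mf s_\alpha=\mf k^\C$ and $H_\alpha=T$. Every other root has $|\beta(T)|\leq1$, so $\alpha$ is maximal by Lemma~\ref{maximal}.

Inner automorphisms act transitively on pairs consisting of a subalgebra $\mf t$ and a Weyl chamber, and each such pair has exactly one highest root. So the subalgebras $\mf k$ in question are all conjugate, and hence so are their standard triples.
\end{proof}

\section{Constructing the Manifold from the Lie Algebra}\label{construction}

We begin the proof of Theorem~\ref{main} with the existence statement.

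\begin{theorem}\label{existence}
The tensors \eqref{tensors} make $M(\mf u)=G/H$ a simply connected homogeneous 3-Sasakian manifold. Its isomorphism class depends only on that of $\mf u$.
\end{theorem}

\begin{proof}
By Proposition~\ref{dictionary}, the triple $X_1,X_2,X_3$ is quaternionic and $\mf h$ is its centralizer. Thus $H$ is the identity component of the subgroup of $G$ fixing all $X_i$, and in particular it is closed. The quotient $G/H$ is simply connected because $G$ is simply connected and $H$ is connected. Since $\Ad(H)$ preserves $B$ and the $X_i$, the tensors \eqref{tensors} extend to invariant tensor fields.

Put $\ip=-B/(4(n+2))$, so that $g=\ip$ on $\mf k$ and $g=\frac12\ip$ on $\mf g_1$. The $\xi_i$ are orthonormal by \eqref{spectrum}, and $\mathcal H_{eH}=\mf g_1$. Property (S1) restates the commutator relations of the $X_i$, and (S2) says that the triple is quaternionic. Moreover $\pi^*\eta_i=\langle X_i,\cdot\rangle$, so \eqref{MC} gives
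\[ d\eta_i(Y,Z)=\langle Y,[X_i,Z]\rangle=2g(Y,\varphi_iZ) \]
both for $Z\in\mf k$ and for $Z\in\mf g_1$. This is (S3), and Proposition~\ref{criterion} applies.

The structure is built from $\mf g$ and the quaternionic triple alone. The compact real form is unique up to isomorphism, and the triple is unique up to conjugation by Proposition~\ref{dictionary}.
\end{proof}

\section{Recovering the Lie Algebra from the Manifold}\label{converse}

Throughout this section, a connected Lie group $\wt G$ with Lie algebra $\mf g$ acts effectively and transitively by automorphisms on a simply connected 3-Sasakian manifold $M^{4n+3}$. We do not assume that $\wt G$ is compact.

\begin{theorem}\label{recover}
The Lie algebra $\mf g$ is compact and simple, and $M\cong M(\mf g^\C)$.
\end{theorem}

Here is the linear algebra on which the proof rests.

\begin{lemma}\label{key}
Let $I_1,I_2,I_3$ satisfy the quaternion relations on a real vector space, and let $S$ be an invertible endomorphism with $[SI_i,SI_j]=2SI_k$ for all cyclic $(i,j,k)$. Then $S=\id$.
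\end{lemma}

\begin{proof}
Put $S_i=I_iSI_i^{-1}$. Cancelling $S$ on the left of the hypothesis gives
\[ 2I_k=I_iSI_j-I_jSI_i=S_iI_iI_j-S_jI_jI_i=(S_i+S_j)I_k\,. \]
Hence $S_1+S_2=S_2+S_3=S_3+S_1=2\,\id$. It follows that $S_1=\id$, and so $S=\id$.
\end{proof}

Since the action is effective, $\mf g$ is a subalgebra of the Lie algebra of the compact group $\Aut(M)$ and inherits an $\Ad$-invariant inner product $\ip$. For the same reason, the isotropy algebra $\mf h$ of a point $p$ contains no non-zero ideal of $\mf g$. We identify $\mf m=\mf h^\perp$ with $T_pM$ as in Section~\ref{basics}, and let $X_i\in\mf m$ be the vector $(\xi_i)_p$.

\begin{lemma}\label{reeb}
The $X_i$ form a standard triple which commutes with $\mf h$. After rescaling $\ip$, they are orthonormal and $\pi^*\eta_i=\langle X_i,\cdot\rangle$.
\end{lemma}

\begin{proof}
The isotropy group fixes $(\xi_i)_p$, so $[\mf h,X_i]=0$. It follows that $\langle[X_i,X_j],\mf h\rangle=\langle X_i,[X_j,\mf h]\rangle=0$, that is, $[X_i,X_j]\in\mf m$. As $\xi_i$ is invariant, it is $\pi$-related to the left-invariant field $X_i$. Therefore $[\xi_i,\xi_j]=2\xi_k$ implies $[X_i,X_j]=2X_k$, and we can rescale $\ip$ to make the triple orthonormal.

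Write $\pi^*\eta_i=\langle A_i,\cdot\rangle$ with $A_i\in\mf m$. Setting $Z=A_i$ in \eqref{MC} shows that $A_i$ lies in the kernel of $d\eta_i$, which is $\R X_i$ by (S1)--(S3). Since $\langle A_i,X_i\rangle=\eta_i(\xi_i)=1$, we get $A_i=X_i$.
\end{proof}

Let $\mf k$ be the span of the $X_i$ and $\mf g_1=(\mf h\oplus\mf k)^\perp$. By the lemma, $\mf g_1$ is the horizontal space $\mathcal H_p$, so $g(\mf k,\mf g_1)=0$. On $\mf k$ we have $g=\ip$, and (S1) gives $\varphi_i=\frac12\ad_{X_i}$. It remains to find the tensors on $\mf g_1$.

\begin{proposition}\label{rigid}
On $\mf g_1$ we have $g=\frac12\ip$ and $\varphi_i=\ad_{X_i}$. Consequently, $\mf h$ is the centralizer of $\mf k$ and the triple is quaternionic.
\end{proposition}

\begin{proof}
Define an invertible endomorphism $S$ of $\mf g_1$ by $2g(Y,Z)=\langle Y,SZ\rangle$. The space $\mf g_1$ is preserved by $\varphi_i$. It is also preserved by $\ad_{X_i}$, which is skew and preserves $\mf h\oplus\mf k$. For $Y,Z\in\mf g_1$, equation \eqref{MC} and (S3) give
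\[ \langle Y,[X_i,Z]\rangle=d\eta_i(Y,Z)=2g(Y,\varphi_iZ)=\langle Y,S\varphi_iZ\rangle\,. \]
Thus $\ad_{X_i}=S\varphi_i$ on $\mf g_1$. Because of (S2) and $[\ad_{X_i},\ad_{X_j}]=2\,\ad_{X_k}$, Lemma~\ref{key} yields $S=\id$. This proves both formulas.

In particular, the $\ad_{X_i}$ satisfy the quaternion relations on $\mf g_1$. So no non-zero vector of $\mf k\oplus\mf g_1$ commutes with $\mf k$, and the centralizer of $\mf k$ is $\mf h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{recover}]
Let $\mf a$ be an ideal of $\mf g$. Then $\mf g=\mf a\oplus\mf a^\perp$ is a sum of commuting ideals, and every eigenspace of $\ad_{X_1}^2$ splits accordingly. By Proposition~\ref{rigid} and \eqref{spectrum}, the eigenspace for $-4$ is a non-zero subspace of $\mf k$. Hence one of the two ideals meets $\mf k$ non-trivially, and it contains $\mf k$ because $\mf k$ is simple. The other ideal commutes with $\mf k$, so it lies in $\mf h$ and must be zero. Thus $\mf g$ is simple. It is compact because it has an invariant inner product.

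This inner product is now a multiple of $B$, and \eqref{spectrum} shows that $\ip=-B/(4(n+2))$. The tensors found above are therefore those of \eqref{tensors}. By Proposition~\ref{dictionary}, the subalgebras $\mf k$ and $\mf h$ come from a maximal root as in Theorem~\ref{main}. Finally, the universal cover $G$ of $\wt G$ acts transitively on $M$, and its isotropy group is connected because $M$ is simply connected. Hence $M\cong G/H=M(\mf g^\C)$.
\end{proof}

\begin{remark}
For a short root of $\mf g_2$, the map $\ad_{X_1}^2$ would have the eigenvalue $-9$ on $\mf g_1$. Proposition~\ref{rigid} has already excluded this, which is why the case treated in \cite[Section 7]{GRS} never comes up.
\end{remark}

\section{Why the Transitive Group Is Unique}\label{group}

One assertion of Theorem~\ref{main} is still open. It will also show that different Lie algebras give different manifolds.

\begin{proposition}\label{unique}
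In the situation of Section~\ref{converse}, $\wt G=\Aut_0(M)$.
\end{proposition}

\begin{proof}
We apply Section~\ref{converse} to both groups at the same point $p$. Let $\mf g,\mf h,\mf k,\mf m,X_i$ and $\pi$ now refer to $\Aut_0(M)$, and let $\mf g'\subset\mf g$ and $X_i'\in\mf g'$ refer to $\wt G$. Transitivity of $\wt G$ gives $\mf g=\mf g'+\mf h$.

Let $F_i$ be the endomorphism of $T_pM$ which equals $2\varphi_i$ on the span of the Reeb vectors and $\varphi_i$ on $\mathcal H_p$. It is defined without reference to a group. The formulas for $\varphi_i$ in Section~\ref{converse}, together with the fact that each triple commutes with its isotropy algebra, give
\[ d\pi[X_i',Y]=F_i(d\pi\,Y)=d\pi[X_i,Y]\qquad\text{for all }Y\in\mf g'. \]
So $W=X_i'-X_i$ satisfies $[W,\mf g']\subset\mf h$. Also $W\in\mf h$, since $d\pi$ maps both $X_i'$ and $X_i$ to $(\xi_i)_p$. It follows that $[W,\mf g]\subset\mf h$. The isometries $\exp(tW)$ therefore fix $p$ and act trivially on $T_pM\cong\mf g/\mf h$, so $W=0$.

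We conclude that $\mf k\subset\mf g'$, and hence
\[ \mf m=[\mf k,\mf g]=[\mf k,\mf g'+\mf h]=[\mf k,\mf g']\subset\mf g'. \]
The subalgebra generated by $\mf m$ is normalized by both $\mf m$ and $\mf h$, so it is a non-zero ideal of the simple Lie algebra $\mf g$. Thus $\mf g'=\mf g$, and the two connected groups agree.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Theorem~\ref{existence} shows that $\mf u\mapsto M(\mf u)$ is well defined on isomorphism classes. Theorem~\ref{recover} and Proposition~\ref{unique} prove the last paragraph of the statement, and taking $\wt G=\Aut_0(M)$ shows that the map is surjective. For injectivity, note that the image of $G$ in $\Aut(M(\mf u))$ is connected and transitive. Its Lie algebra is a non-zero quotient of the simple algebra $\mf g$, hence isomorphic to $\mf g$. By Proposition~\ref{unique}, $\mf u\cong\mf{aut}(M(\mf u))^\C$, so $M(\mf u)$ determines $\mf u$.
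\end{proof}

\end{document}
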